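\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\ipco}{\mathit{ipco}}
\newcommand{\sipco}{\mathit{sipco}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{Optimal bounds on the isometric path complexity of hyperbolic,\\ (theta, prism, pyramid)-free and outerstring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isometric path complexity of a graph measures how many shortest paths starting at a common root are needed to cover an arbitrary shortest path. Chakraborty, Chalopin, Foucaud and Vax\`es proved that it is at most $4\delta+3$ for $\delta$-hyperbolic graphs, at most $71$ for (theta, prism, pyramid)-free graphs, and at most $95$ for outerstring graphs.

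We determine its maximum on each of these classes: the values are $4\delta+2$, $10$ and $16$. We also show that the maximum is $4t+6$ for ($t$-theta, $t$-prism, $t$-pyramid)-free graphs, for every $t\geq 1$, and $10$ for $K_{2,3}$-induced-minor-free graphs. The upper bounds hold for every root, and the lower bounds hold for the best root. On each class, the same number is the exact worst-case ratio of the approximation algorithm for \textsc{Isometric Path Cover} that uses rooted paths.

\medskip\noindent\textbf{Keywords:} Shortest paths, Isometric path complexity, Hyperbolicity, $3$-path configurations, Outerstring graphs, Induced minors
\end{abstract}

\section{Introduction}

The shortest paths that start at a fixed vertex of a graph are all described by one breadth-first search. Arbitrary shortest paths are harder to handle, so it is useful to know when each of them is made of a few pieces of the first kind. This happens in several well-studied graph classes, and in this paper we find the exact number of pieces needed. All graphs are finite and simple, and distances are considered only in connected graphs.

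\smallskip\noindent\textbf{Isometric path complexity.}
Shortest paths are also called \emph{isometric}. A path is \emph{$r$-rooted} if $r$ is one of its endpoints. The following parameters are due to Chakraborty, Chalopin, Foucaud and Vax\`es~\cite{CCFV}.

\begin{definition}
For a vertex $r$ of a graph $G$, let $\ipco(G,r)$ be the least $k$ such that the vertex set of every isometric path of $G$ is covered by at most $k$ isometric $r$-rooted paths. The \emph{isometric path complexity} and the \emph{strong isometric path complexity} of $G$ are
\[
\ipco(G)=\min_r \ipco(G,r)\qquad\text{and}\qquad \sipco(G)=\max_r \ipco(G,r).
\]
\end{definition}

They arose from \textsc{Isometric Path Cover}, which asks for the fewest isometric paths that together contain all vertices. Chakraborty et al.~\cite{CDDFGG} showed that this problem is NP-hard on chordal graphs. They proposed a polynomial-time algorithm, which we call the \emph{rooted algorithm}, that finds a smallest cover whose paths have a common root. Its approximation ratio on $G$ is at most $\ipco(G)$~\cite{CCFV,CDDFGG}. More recently, bounds on $\sipco$ have been used to construct quasi-isometries with additive distortion~\cite{C25,CV}.

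\smallskip\noindent\textbf{Hyperbolic graphs.}
Four vertices can be split into two pairs in three ways, and each way gives a sum of two distances. A graph is \emph{$\delta$-hyperbolic}~\cite{Gromov} if the two largest of these sums always differ by at most $2\delta$. Since distances are integers, we assume throughout that $2\delta$ is a nonnegative integer.

\smallskip\noindent\textbf{(theta, prism, pyramid)-free graphs.}
Consider a graph formed by three paths running between two \emph{ends}. Each end is either a common endpoint of the three paths, or a triangle with one endpoint of each. The paths are otherwise disjoint, and there are no other edges. For an integer $t\geq1$, this graph is
\begin{itemize}[nosep]
\item a \emph{$t$-theta} if both ends are vertices and all three paths have length at least $t+1$;
\item a \emph{$t$-pyramid} if exactly one end is a triangle, all three paths have length at least $t$, and two have length at least $t+1$;
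\item a \emph{$t$-prism} if both ends are triangles and all three paths have length at least $t$.
\end{itemize}
For $t=1$ these are the usual \emph{thetas}, \emph{pyramids} and \emph{prisms}, together known as \emph{$3$-path configurations}. A graph is \emph{free} of such graphs if it has none of them as an induced subgraph. A closely related class excludes $K_{2,3}$ as an \emph{induced minor}, that is, as a graph obtained by deleting vertices and contracting edges.

\smallskip\noindent\textbf{Outerstring graphs.}
These are the intersection graphs of curves in a closed disk, each having an endpoint on the boundary~\cite{Krat}. They include chordal, circle and circular-arc graphs.

\smallskip\noindent\textbf{Earlier bounds.}
The main structural theorem of~\cite{CCFV} bounds the isometric path complexity by $4\delta+3$ for $\delta$-hyperbolic graphs, by $71$ for (theta, prism, pyramid)-free graphs and by $95$ for outerstring graphs. The last two bounds come from the bound $8t+63$ for ($t$-theta, $t$-prism, $t$-pyramid)-free graphs, and all of them hold for $\sipco$. Chakraborty~\cite{C25} observed that $71$ is also a bound for $K_{2,3}$-induced-minor-free graphs. Chakraborty and Foucaud~\cite{CF} extended boundedness to graphs that exclude a fan as a fat minor. For graphs with no $K$-fat $K_{2,s}$ minor, their bound is $(48K+5)s-1$ (as stated in~\cite{CV}), which does not lower the constants above.

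\subsection*{Our contributions}

We prove the following upper bounds.

\begin{theorem}\label{thm:upper}
Let $G$ be a connected graph.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{it:hyp} If $G$ is $\delta$-hyperbolic, then $\sipco(G)\leq 4\delta+2$.
\item\label{it:3pc} If $G$ is ($t$-theta, $t$-prism, $t$-pyramid)-free, where $t\geq1$, then $\sipco(G)\leq 4t+6$. In particular, $\sipco(G)\leq10$ if $G$ is (theta, prism, pyramid)-free.
\item\label{it:out} If $G$ is an outerstring graph, then $\sipco(G)\leq16$.
\item\label{it:k23} If $G$ is $K_{2,3}$-induced-minor-free, then $\sipco(G)\leq10$.
\end{enumerate}
\end{theorem}

These numbers are therefore approximation ratios for \textsc{Isometric Path Cover} on the respective classes. All of them are optimal, both as bounds on the parameter and as ratios of the rooted algorithm.

\begin{theorem}\label{thm:lower}
Let $\mathcal C$ be one of the classes in Theorem~\ref{thm:upper}, for any value of $\delta$ or $t$, and let $\kappa$ be the bound stated for it.
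\begin{enumerate}[label=(\alph*),nosep]
\item Some $G\in\mathcal C$ has $\ipco(G)=\sipco(G)=\kappa$.
\item For every $\varepsilon>0$ there is a graph in $\mathcal C$ in which every isometric path cover with a common root is at least $\kappa-\varepsilon$ times as large as a minimum isometric path cover.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:upper}\ref{it:hyp} is the four-point argument of~\cite{CCFV} with a tighter count; for that class the new part is the lower bound. For the other classes we keep the plan of the ``fat turtle'' argument of~\cite{CCFV}: form an induced cycle from an isometric path and two rooted paths, and cross it with a third rooted path. The exact constants come from an inequality that relates the length of the crossing path to the way its two endpoints attach to the cycle (Lemma~\ref{lem:main}).

\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} contains notation and a counting lemma. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists some remaining questions.

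\section{Definitions and preliminary observations}\label{sec:prelim}

We write $\dd$ for the distance in $G$, and $P[x,y]$ for the subpath of a path $P$ between $x$ and $y$. The set $N[P]$ consists of the vertices at distance at most $1$ from $P$. A \emph{hole} is an induced cycle of length at least $4$. Two vertices are \emph{true twins} if their closed neighbourhoods are equal.

Fix a root $r$. The \emph{level} of a vertex $v$ is $h(v)=\dd(r,v)$, and the words ``up'', ``down'' and ``lowest'' refer to levels. An \emph{antichain} is a set of vertices no two of which lie on a common $r$-rooted isometric path. We use the following consequence of Dilworth's theorem.

\begin{proposition}[\cite{CCFV}]\label{prp:dilworth}
The value $\ipco(G,r)$ is the largest size of an antichain contained in an isometric path of $G$.
\end{proposition}

For vertices $x$ and $v$, put
\[
e_x(v)=\dd(x,v)+h(v)-h(x).
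\]
This is the extra length needed to visit $v$ on the way from $x$ to $r$; it is twice a Gromov product.

\begin{observation}\label{obs:e}
The following hold for all vertices $x,y,u,v$.
\begin{enumerate}[label=(E\arabic*),nosep]
\item\label{e1} $e_x(v)\geq0$, with equality if and only if $v$ lies on an isometric $(x,r)$-path.
\item\label{e2} If $\dd(u,v)\leq1$, then $e_x(v)\leq e_x(u)+1+h(v)-h(u)\leq e_x(u)+2$.
\item\label{e3} Along an isometric path starting at $x$, the function $e_x$ increases by $0$, $1$ or $2$ on an edge that goes down, stays level or goes up, respectively. It is strictly increasing on any antichain contained in that path.
\item\label{e4} If $u$ lies on an isometric $(x,y)$-path, then $e_x(v)+e_y(v)\geq e_x(u)+e_y(u)-2(h(u)-h(v))$.
\end{enumerate}
\end{observation}

\begin{proof}
Statements \ref{e1}, \ref{e2} and \ref{e4} are triangle inequalities. If $u$ precedes $v$ on an isometric path starting at $x$, then $e_x(v)-e_x(u)=e_u(v)$. This equals $1+h(v)-h(u)$ when $uv$ is an edge, and is positive by \ref{e1} when $\{u,v\}$ is an antichain. This gives \ref{e3}.
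\end{proof}

We shall need the equality case of the next lemma as well as the inequality.

\begin{lemma}\label{lem:count}
Let $R$ be an isometric $(x,y)$-path containing an antichain $A$, and let $p\in V(R)$. Then $e_x(p)+e_y(p)\geq |A|-2$. If equality holds, then $p$ is the unique lowest vertex of $R$.
\end{lemma}

\begin{proof}
By \ref{e3}, $e_x$ maps the vertices of $A$ on $R[x,p]$ injectively into $\{0,\dots,e_x(p)\}$. Likewise, $e_y$ maps those on $R[y,p]$ injectively into $\{0,\dots,e_y(p)\}$. This proves the inequality.

If equality holds, then both maps are onto, and $p\notin A$, since otherwise $p$ is counted twice. As $e_x$ skips no value, no edge goes up on the way from $x$ to $p$. As the value $e_x(p)$ is already taken before $p$, the last of these edges goes down. So all other vertices of $R[x,p]$ are higher than $p$. The same argument applies to $R[y,p]$.
\end{proof}

A prism is \emph{long} if one of its paths has length at least $2$. A \emph{broken wheel} is a hole together with a vertex that has at least three neighbours on it, such that at least two of the paths into which these neighbours divide the hole have length at least $2$.

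\begin{proposition}[\cite{DDHMPT}]\label{prp:k23}
A graph has $K_{2,3}$ as an induced minor if and only if it has an induced theta, pyramid, long prism or broken wheel.
\end{proposition}

As is standard, the curves in an outerstring representation may be replaced by connected finite unions of curves that meet the boundary of the disk. The next fact is contained in the treatment of outerstring graphs in~\cite{CCFV}, and we recall the reason.

\begin{proposition}[\cite{CCFV}]\label{prp:outer}
No outerstring graph has a $3$-theta as an induced minor.
\end{proposition}

\begin{proof}
Outerstring graphs are closed under induced minors, so suppose that the theta with three paths of length $4$ is outerstring. Outside the disk, attach three disjoint curves to the curves of the three middle vertices, and add a fourth curve meeting only these three new curves. This represents the $1$-subdivision of $K_{3,3}$ by curves in the plane, which is impossible~\cite{Krat,Sinden}.
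\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Throughout this section the root $r$ is arbitrary. By Proposition~\ref{prp:dilworth}, it suffices to bound the size of an antichain in an isometric path.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:upper}\ref{it:hyp}.}
Suppose that an isometric path contains an antichain of size $4\delta+3$, an odd number. Let $a$, $c$ and $b$ be its first, middle and last vertices. The sum $\dd(a,b)+\dd(c,r)$ exceeds $\dd(b,c)+\dd(a,r)$ by $e_a(c)$, and exceeds $\dd(a,c)+\dd(b,r)$ by $e_b(c)$. Both differences are at least $2\delta+1$ by \ref{e3}. Hence $G$ is not $\delta$-hyperbolic.\qed

\medskip
The other three parts use the following variant of the fat turtles of~\cite{CCFV}.

\begin{definition}
A \emph{bridged hole} consists of a hole $Z$, whose vertices are partitioned into two paths $S$ and $T$, and an induced path $Y=y_1\dots y_j$ disjoint from $Z$, where $j\geq1$. We require that $y_1$ is the unique vertex of $Y$ with a neighbour in $S$, and that $y_j$ is the unique vertex of $Y$ with a neighbour in $T$.
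\end{definition}

Call the vertices of $Z$ with a neighbour in $Y$ \emph{attachments}. Exactly two subpaths of $Z$ join an attachment in $S$ to an attachment in $T$ and have no internal attachment. These are the \emph{arcs}. The \emph{type} of $S$ is $1$ if $S$ contains just one attachment, $2$ if it contains exactly two and they are adjacent, and $3$ if it contains two non-adjacent attachments. The type of $T$ is defined in the same way. We denote the types of $S$ and $T$ by $\sigma$ and $\tau$.

\begin{lemma}\label{lem:main}
Let $m\geq6$, and suppose that an isometric path of $G$ contains an antichain of size $2m-1$. Then $G$ has a bridged hole in which both arcs have length at least $m-4$ and
\begin{equation}\label{eq:main}
2j\geq m-6+\min\{\sigma,2\}+\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the path, write $<$ for the order along it, and let $a_1<\dots<a_{2m-1}$ be the antichain. We may assume that the endpoints of $P$ are $a=a_1$ and $b=a_{2m-1}$. Put $c=a_m$. By \ref{e3},
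\begin{equation}\label{eq:ai}
e_a(a_i)\geq i-1,\qquad e_b(a_i)\geq 2m-1-i,\qquad e_c(a_i)\geq|m-i|.
\end{equation}

Let $Q_c$ be an isometric path from $c$ to $r$, and let $v$ be its first vertex with $e_a(v)=0$. This vertex exists because $e_a(r)=0$. An isometric $(a,v)$-path followed by $Q_c[v,r]$ is an isometric path $Q_a$ from $a$ to $r$, and
\begin{equation}\label{eq:merge}
\text{every vertex of $Q_c$ at which $e_a$ vanishes belongs to $Q_a$.}
\end{equation}
Define $Q_b$ in the same way. The whole construction is symmetric under reversing $P$, so each statement about $a$ below has a counterpart for $b$.

Let $y$ be the last vertex of $Q_c$ in $N[P]$.

\begin{claim}\label{cl:y}
The vertex $y$ is not on $P$. Moreover, for every neighbour $p$ of $y$ on $P$:
\begin{enumerate}[label=(\roman*),nosep]
\item $a_{m-3}<p<a_{m+3}$;
\item $e_a(p)\geq m-4$, and in case of equality $h(p)=h(y)+1$ and the edge of $P$ following $p$ goes up;
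\item $e_a(y)\geq m-4$, and in case of equality $p$ is the only neighbour of $y$ on $P$.
\end{enumerate}
\end{claim}

\begin{proof}
Take any $p\in V(P)$ with $\dd(p,y)\leq1$. Since $e_c(y)=0$, \ref{e2} gives $e_c(p)\leq2$, with equality only if $h(p)=h(y)+1$. Together with \eqref{eq:ai} and \ref{e3}, this proves (i).

If $p\geq c$, then $e_a(p)\geq m-1$ and $e_a(y)\geq m-3$, so the inequalities in (ii) and (iii) are strict. Suppose that $p<c$, and put $s=e_a(p)+e_c(p)$. Lemma~\ref{lem:count}, applied to $P[a,c]$, gives $s\geq m-2$. We have $e_a(p)\geq s-2$, and \ref{e4} gives
\[
e_a(y)=e_a(y)+e_c(y)\geq s-2.
\]
This proves both inequalities. If either is an equality, then $s=m-2$, so $p$ is the unique lowest vertex of $P[a,c]$. This determines $p$, which proves (iii). It also shows that the edge following $p$ goes up. Equality in (ii) further forces $e_c(p)=2$, and hence $h(p)=h(y)+1$.

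Finally, $e_a(y)>0$ shows that $y\neq r$. The successor of $y$ on $Q_c$ is outside $N[P]$, so $y\notin V(P)$.
\end{proof}

\noindent\emph{The hole.}
Let $u$ be the last vertex of $P$ in $N[Q_a]$, and let $w$ be the first vertex of $P$ in $N[Q_b]$. By \ref{e2}, $e_a(u)\leq2$ and $e_b(w)\leq2$. Thus \eqref{eq:ai} gives
\[
u<a_4<a_{2m-4}<w .
\]
Put $S=P[u,w]$. The vertex $u$ is not on $Q_a$, as otherwise its successor on $P$ would be in $N[Q_a]$. Similarly, $w$ is not on $Q_b$. So $S$ is disjoint from $Q_a\cup Q_b$. Among the vertices of $S$, only $u$ has a neighbour on $Q_a$, and only $w$ has a neighbour on $Q_b$.

Let $u'$ be the lowest neighbour of $u$ on $Q_a$, let $w'$ be the lowest neighbour of $w$ on $Q_b$, and put
\[
W=V(Q_a[u',r])\cup V(Q_b[w',r]).
\]
The graph $G[W]$ is connected, and the only edges between $S$ and $W$ are $uu'$ and $ww'$. Choose an induced $(u',w')$-path $T$ in $G[W]$. Then $S$ and $T$ together induce a hole $Z$.

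\begin{claim}\label{cl:inS}
Every neighbour $p$ of $y$ on $P$ lies on $S$. Moreover, $\dd(u,p)\geq m-5$, unless $m=6$ and $p=u$.
\end{claim}

\begin{proof}
If $m\geq7$, then $u<a_4\leq a_{m-3}<p$ by Claim~\ref{cl:y}(i). At least $m-6$ vertices lie strictly between $u$ and $p$, so $\dd(u,p)\geq m-5$.

Let $m=6$. By Claim~\ref{cl:y}(ii), either $e_a(p)\geq3$, or $e_a$ takes the value $4$ at the successor of $p$. As $e_a(u)\leq2$, in both cases $u\leq p$. The distance bound holds unless $u=p$.

For every $m\geq 6$, symmetry gives $p\leq w$.
\end{proof}

\noindent\emph{The bridge.}
The set $X=W\cup V(Q_c[y,r])$ induces a connected graph and is disjoint from $S$. Its vertices with a neighbour in $S$ are exactly $y$, $u'$ and $w'$. Also $y\notin W$, because $e_a(y)$ and $e_b(y)$ are positive. Take a shortest path in $G[X]$ from $y$ to $T$ and delete its last vertex. We obtain an induced path $Y=y_1\dots y_j$ with $y_1=y$. It avoids $T$, and so avoids $u'$ and $w'$. By minimality, $y_j$ is its only vertex with a neighbour in $T$. Thus $Z$ and $Y$ form a bridged hole.

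\begin{claim}\label{cl:arcs}
Both arcs have length at least $m-4$.
\end{claim}

\begin{proof}
By symmetry, consider the arc containing the edge $uu'$. It also contains $P[u,p]$, where $p$ is the first neighbour of $y$ on $P$. By Claim~\ref{cl:inS} we are done unless $m=6$ and $p=u$. In that case it suffices to show that $u'$ is not adjacent to $y_j$.

Since $e_a(u)\leq 2$, Claim~\ref{cl:y}(ii) gives $e_a(u)=2$ and $h(u)=h(y)+1$. As $e_a(u')=0$, \ref{e2} gives $h(u)=h(u')+1$. Hence $h(u')=h(y)$. Next, $e_b(u')\geq e_b(u)-2\geq e_b(a_4)-2\geq5$, so $u'\notin N[Q_b]$. The only neighbour of $u'$ in $W$ is therefore its successor on $Q_a$, and this successor lies on $T$.

Suppose that $y_j$ is adjacent to $u'$. Since $y_j$ is not on $T$, it is not in $W$, and so it lies on $Q_c[y,r]$. By \ref{e2},
\[
e_a(y_j)\leq1+h(y_j)-h(u')=1+h(y_j)-h(y).
\]
As $e_a(y)\geq2$, we have $y_j\neq y$. Thus $y_j$ is lower than $y$ and $u'$, and $e_a(y_j)=0$. By \eqref{eq:merge}, $y_j$ lies on $Q_a[u',r]$, which contradicts $y_j\notin W$.
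\end{proof}

It remains to prove \eqref{eq:main}. Suppose first that $y_j$ has a neighbour on $Q_a$ and a neighbour on $Q_b$. Let $p$ be a neighbour of $y$ on $P$, so that $h(p)-h(y_j)\leq j$. By \ref{e2}, \ref{e4} and Lemma~\ref{lem:count},
\[
4\geq e_a(y_j)+e_b(y_j)\geq e_a(p)+e_b(p)-2j\geq 2m-3-2j.
\]
Hence $2j\geq2m-7\geq m-1$, which implies \eqref{eq:main} for all types.

Otherwise, we may assume by symmetry that all attachments in $T$ lie on $Q_a$. Their levels are distinct and differ from $h(y_j)$ by at most $1$. If $\tau=2$, one of them has level at least $h(y_j)$. If $\tau=3$, two of them are not consecutive on $Q_a$, so one has level $h(y_j)+1$. In all three cases \ref{e2} gives $e_a(y_j)\leq3-\tau$. Using Claim~\ref{cl:y}(iii), and then \ref{e2} along $Y$, we get
\[
m-5+\min\{\sigma,2\}\leq e_a(y)\leq e_a(y_j)+2(j-1)\leq 2j+1-\tau .
\]
This is \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:3pc}
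Let $t\geq1$. If an isometric path of $G$ contains an antichain of size $4t+7$, then $G$ has an induced $t$-theta, $t$-pyramid or $t$-prism in which two paths have length at least $2t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:main} with $m=2t+4$. Both arcs have length at least $2t\geq t+1$, and
\[
2j\geq2t-2+\min\{\sigma,2\}+\tau.
\]
Let $F$ be the subgraph induced by $Y$ and the two arcs. If $\sigma=\tau=1$, then $j\geq t$. In this case $F$ is a theta whose third path has length $j+1\geq t+1$, as required.

In every other case $j\geq t+1$, so $y_1\neq y_j$. Of the attachments in $S$, the graph $F$ contains only the first and the last. For $\sigma=1$ they coincide, and we take this vertex as an end of $F$. For $\sigma=2$ they form a triangle with $y_1$, which we take as an end. For $\sigma=3$ they are non-adjacent; we take $y_1$ as an end and extend both arcs to it. Do the same with $T$ and $y_j$. Now $F$ consists of three paths between two ends and has no other edges. Two of these paths contain the arcs. The third has length $\ell=j-1$ if neither type is $1$, and $\ell=j$ if one type is $1$.

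If one of the types is $2$, then $\ell\geq t$ shows that $F$ is a $t$-pyramid or a $t$-prism. If $\{\sigma,\tau\}=\{1,3\}$, then $\ell=j\geq t+1$ and $F$ is a $t$-theta. If $\sigma=\tau=3$, then $2j\geq2t+3$, so $\ell=j-1\geq t+1$ and $F$ is again a $t$-theta.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}\ref{it:3pc} and \ref{it:k23}.}
Part \ref{it:3pc} follows from Lemma~\ref{lem:3pc}. For $t=1$, the lemma turns an antichain of size $11$ in an isometric path into a theta, a pyramid or a long prism. So part \ref{it:k23} follows from Proposition~\ref{prp:k23}.\qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:upper}\ref{it:out}.}
Suppose that an isometric path contains an antichain of size $17$. Lemma~\ref{lem:main} with $m=9$ gives a bridged hole with arcs of length at least $5$ and with $2j\geq5$, that is, $j\geq3$. In each of $S$ and $T$, contract the subpath between the first and last attachments. The bridged hole becomes a theta with paths of lengths at least $5$, $5$ and $4$. By Proposition~\ref{prp:outer}, $G$ is not outerstring.\qed

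\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

All our examples are built from triangular pieces of the king's grid. (Pieces of this grid also govern the hyperbolicity of Helly graphs~\cite{DG}.) For an integer $D\geq0$, let $\Delta_D$ have vertex set
\[
\{(i,j)\in\mathbb Z^2:\ 0\leq j\leq D,\ j\leq i\leq2D+1-j\}\cup\{r\},\qquad\text{where } r=(D,D+1).
\]
Two vertices are adjacent if their $\ell_\infty$-distance is $1$. The vertex $(i,j)$ lies in \emph{column} $i$ and \emph{row} $j$. The \emph{mirror image} of $(i,j)\neq r$ is $(2D+1-i,j)$.

A subgraph $F$ of $\Delta_D$ containing $r$ is a \emph{$k$-gadget} if
\begin{itemize}[nosep]
\item every vertex of $F$ other than $r$ has a neighbour in $F$ in the next row; and
\item $F$ has exactly $k$ vertices in row $0$, and they lie on a path of $F$ with one vertex in each column.
\end{itemize}
An edge changes each coordinate by at most $1$. Hence this path is isometric in $F$, and the $k$ vertices of row $0$ are all at distance $D+1$ from $r$ in $F$. We shall find a $\kappa$-gadget in each class.

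\begin{lemma}\label{lem:hyp}
For $D=2\delta$, the graph $\Delta_D$ is a $\delta$-hyperbolic $(4\delta+2)$-gadget.
\end{lemma}

\begin{proof}
Row $0$ is a path on $2D+2$ vertices, and every vertex except $r$ has a neighbour in the next row. So $\Delta_D$ is a $(4\delta+2)$-gadget.

Its metric is the $\ell_\infty$-metric. Indeed, both distances from $(i,j)$ to $r$ equal $D+1-j$. For distinct vertices $(i,j)$ and $(i',j')$ other than $r$, with $j\geq j'$, the point $(i+\operatorname{sgn}(i'-i),\,j+\operatorname{sgn}(j'-j))$ is a vertex and is one step closer to $(i',j')$.

Put $\xi=i-j$ and $\eta=2D+1-i-j$. In these coordinates the distance is $\frac12(|\xi-\xi'|+|\eta-\eta'|)$. Every vertex satisfies $\xi+\eta\leq2D+1$, and every vertex except $r$ satisfies $\xi,\eta\geq0$.

Take four distinct vertices and sort them by $\xi$, with values $\xi_1\leq\dots\leq\xi_4$. Let $\pi_\xi$ be the pairing that matches the first two and the last two, and put $g_\xi=\xi_3-\xi_2$. The sum of the two $\xi$-differences is the same for the other two pairings, and is smaller by $2g_\xi$ for $\pi_\xi$. Define $\eta_1,\dots,\eta_4$, $\pi_\eta$ and $g_\eta$ in the same way.

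If $\pi_\xi=\pi_\eta$, the two largest distance sums are equal. Otherwise the three sums are $C$, $C-g_\xi$ and $C-g_\eta$ for some $C$. In that case each pair of $\pi_\xi$ meets each pair of $\pi_\eta$, so some vertex has $\xi\geq\xi_3$ and $\eta\geq\eta_3$. Since $\xi_2,\eta_2\geq0$, we get $g_\xi+g_\eta\leq\xi_3+\eta_3\leq2D+1$. Thus the two largest sums differ by $\min\{g_\xi,g_\eta\}\leq D=2\delta$.
\end{proof}

For $t\geq1$, put $D=2t+2$ and define a subgraph $H_t$ of $\Delta_D$ as follows (see Figure~\ref{fig:gadgets}). Its left half is the union of
\begin{itemize}[nosep]
\item the paths $(0,0),(1,0),\dots,(D,0)$ and $(0,0),(1,1),\dots,(D,D)$;
\item for $1\leq s\leq t+1$, the three edges from $(2s-1,1)$ to $(2s-2,0)$, $(2s-1,0)$ and $(2s,0)$;
\item for $2\leq s\leq t+1$, the path $(2s-1,1),(2s-2,2),\dots,(s,s)$, called a \emph{rung}.
\end{itemize}
Add the mirror image of the left half, the edge from $(D,0)$ to $(D+1,0)$, and the two edges at $r$. Mirror images of rungs are also called rungs. Every rung has length at most $t$.

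\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.46cm,y=-0.46cm]
\draw (0,0)--(8,0) (0,0)--(5,5);
\draw[dashed] (8,0)--(9,0) (5,5)--(6,6);
\foreach \s in {1,2,3,4}{
  \draw (2*\s-2,0)--(2*\s-1,1)--(2*\s-1,0) (2*\s,0)--(\s,\s);}
\foreach \x in {0,...,8}{\fill (\x,0) circle (1.6pt);}
\foreach \x/\y in {1/1,2/2,3/3,4/4,5/5,3/1,5/1,4/2,7/1,6/2,5/3}{\fill (\x,\y) circle (1.6pt);}
\node at (1,5) {$H_3$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[x=0.46cm,y=-0.46cm]
\draw (0,0)--(6,0)--(7,1) (8,0)--(4,4) (0,0)--(5,5);
\draw[dashed] (8,0)--(9,0) (5,5)--(6,6);
\foreach \s in {1,2,3}{
  \draw (2*\s-2,0)--(2*\s-1,1)--(2*\s-1,0) (2*\s,0)--(\s,\s);}
\draw[line width=1.7pt] (3,1)--(3,0) (5,1)--(5,0) (4,2)--(3,3) (6,2)--(7,1) (5,3)--(4,4);
\foreach \x in {0,1,2,3,4,5,6,8}{\fill (\x,0) circle (1.6pt);}
\foreach \x/\y in {1/1,2/2,3/3,4/4,5/5,3/1,5/1,4/2,7/1,6/2,5/3}{\fill (\x,\y) circle (1.6pt);}
\node at (1,5) {$O$};
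\end{tikzpicture}\qquad
\begin{tikzpicture}[x=0.46cm,y=-0.46cm]
\path (0,6);
\draw (0,0)--(2,0)--(3,1)--(4,0)--(5,0)--(3,2)--(3,3) (0,0)--(5,5)
      (1,0)--(1,1)--(2,0) (3,2)--(2,2)--(3,1)--(3,2) (3,1)--(4,1)--(4,0);
\draw[dashed] (5,0)--(6,0) (5,5)--(6,5) (5,5)--(5,6);
\foreach \x/\y in {0/0,1/0,2/0,4/0,5/0,3/1,4/1,3/2,1/1,2/2,3/3,4/4,5/5}{\fill (\x,\y) circle (1.6pt);}
\node at (1,5) {$M$};
\end{tikzpicture}
\caption{The left halves of three gadgets, with $(0,0)$ at the top left. Dashed lines lead towards the mirror image and the root. The thick edges of $O$ form the matching used in Lemma~\ref{lem:O}.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:H}
The graph $H_t$ is a ($t$-theta, $t$-prism, $t$-pyramid)-free $(4t+6)$-gadget.
\end{lemma}

\begin{proof}
The two gadget conditions hold by construction. Let $U$ consist of the vertices $(2s-1,0)$, for $1\leq s\leq t+1$, and their mirror images. For $v\in U$, let $v^*$ be its neighbour in row $1$. Then $N[v]\subseteq N[v^*]$, and every triangle of $H_t$ contains such a pair $v,v^*$.

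Suppose that $F$ is an induced $t$-theta, $t$-prism or $t$-pyramid of $H_t$. In a $3$-path configuration, no closed neighbourhood contains another. So $F$ contains no pair $v,v^*$. It follows that $F$ is triangle-free, and is therefore a $t$-theta. Replacing each $v\in U\cap V(F)$ by $v^*$ gives a subgraph $F'$ of $H_t-U$, not necessarily induced, that is isomorphic to $F$.

The vertex $(0,0)$ and its mirror image have degree $1$ in $H_t-U$, so they are not in $F'$. After deleting them, we are left with two internally disjoint paths from $(1,1)$ to its mirror image, joined by the rungs. The rungs are disjoint and meet both paths in the same order. Hence any two rungs can be separated by deleting two edges. Moreover, the endpoints of the rungs have degree $3$ and all other vertices have degree $2$.

The two ends of $F'$ are joined by three edge-disjoint paths, so they are the endpoints of a single rung. All edges at these two vertices are used, so that rung is one of the three paths of $F'$. Its length is at most $t$, a contradiction.
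\end{proof}

Let $O$ be obtained from $H_3$ by deleting $(7,0)$ and its mirror image $(10,0)$.

\begin{lemma}\label{lem:O}
The graph $O$ is an outerstring $16$-gadget.
\end{lemma}

\begin{proof}
The $16$ remaining vertices of row $0$, together with $(7,1)$ and $(10,1)$, form a path $P$ with one vertex in each column. Only vertices of row $0$ were deleted, so $O$ is a $16$-gadget.

The straight-line drawing of $O$ has no crossings. It lies in the closed disk bounded by $P$, the two diagonal paths and the two edges at $r$. In the left half, the vertices interior to this disk are
\[
(3,1),\ (5,1),\ (4,2),\ (6,2),\ (5,3).
\]
They are adjacent, respectively, to the distinct boundary vertices
\[
(3,0),\ (5,0),\ (3,3),\ (7,1),\ (4,4).
\]
With their mirror images, these edges form a matching. Represent each vertex by the union of the closed half-edges incident with it. For an interior vertex, add the rest of its matching edge. Each of the resulting sets is connected and meets the boundary, and two sets intersect exactly when their vertices are adjacent.
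\end{proof}

Let $M$ be the subgraph of $\Delta_5$ induced by $r$, the vertices
\[
(1,0),\ (2,0),\ (4,0),\ (5,0),\ (3,1),\ (4,1),\ (3,2),\qquad (j,j)\ \text{ for } 0\leq j\leq5,
\]
and their mirror images.

\begin{lemma}\label{lem:M}
The graph $M$ is a $K_{2,3}$-induced-minor-free $10$-gadget.
\end{lemma}

\begin{proof}
Every vertex except $r$ has a neighbour in the next row. The ten vertices of row $0$, together with $(3,1)$ and $(8,1)$, form the required path.

The sequence $(3,3),(2,2),(3,2),(3,1),(4,1),(4,0),(5,0)$ induces the square of a path. Let $M'$ be induced by this sequence, the vertices $(4,4)$ and $(5,5)$, and all their mirror images. It consists of two squares of paths whose corresponding endpoints are joined by two paths, so it is a circular-arc graph. Circular-arc graphs are closed under induced minors and do not include $K_{2,3}$. Hence $M'$ is $K_{2,3}$-induced-minor-free.

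We recover $M$ from $M'$ by repeatedly gluing a cycle along an edge. On the left, we glue the $4$-cycle $(2,2),(1,1),(2,0),(3,1)$, then a triangle adding $(1,0)$, and then a triangle adding $(0,0)$. We do the same on the right, and finally glue the triangle containing $r$. None of the four kinds of induced subgraphs in Proposition~\ref{prp:k23} has a clique cutset, so these steps create none of them.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:lower}.}
Let $F\in\mathcal C$ be the $\kappa$-gadget given by Lemma~\ref{lem:hyp}, \ref{lem:H}, \ref{lem:O} or~\ref{lem:M}. Replace each vertex of row $0$ by a clique of $q\geq 1$ true twins. Take $n\geq2$ copies of the resulting graph and identify their roots, as in the lower bound constructions of~\cite{CCFV}. Call this graph $G_{n,q}$. We first check that $G_{n,q}\in\mathcal C$, provided that $q=1$ when $\mathcal C$ is the class of $0$-hyperbolic graphs.

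The classes in Theorem~\ref{thm:upper}\ref{it:3pc} and \ref{it:k23} are defined by forbidden induced subgraphs that have no cut vertex and no true twins (see Proposition~\ref{prp:k23}). They are therefore closed under both operations.

For outerstring graphs, use the representation from Lemma~\ref{lem:O} and give twins the same set. Join the $n$ disks into one by a thin star attached at their boundary points $r$, and connect the sets of the roots through this star.

For hyperbolic graphs, add the twins one at a time. A quadruple $v,v',x,y$ containing the new pair of twins has two distance sums equal to $\dd(v,x)+\dd(v,y)$. The third is $1+\dd(x,y)$, which exceeds them by at most $1\leq2\delta$. Next, consider two $\delta$-hyperbolic graphs glued at $r$. If a quadruple has exactly one vertex on one side, replacing that vertex by $r$ changes the three sums equally. If it has two vertices on each side, its two largest sums are equal. So both operations preserve $\delta$-hyperbolicity.

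To prove (a), let $v$ be any vertex of $G_{2,1}$, and choose a copy of $F$ such that $v\notin V(F)\setminus\{r\}$. The $\kappa$ vertices in row $0$ of this copy lie on an isometric path and are equidistant from $v$. Thus $\ipco(G_{2,1},v)\geq\kappa$, and Theorem~\ref{thm:upper} gives equality.

To prove (b), let $v$ be any vertex of $G_{q,q}$, where $q\geq2$. At least $q-1$ copies are reached from $v$ only through $r$. Their $\kappa q(q-1)$ vertices in row $0$ are equidistant from $v$, so every $v$-rooted cover has at least that many paths. On the other hand, $q$ isometric paths cover row $0$ of one copy, and at most $|V(F)|$ further paths cover the rest of that copy. The ratio is therefore at least
\[
\frac{\kappa\, q(q-1)}{q\,(q+|V(F)|)},
\]
which tends to $\kappa$ as $q\to\infty$. In the excluded case $\delta=0$ we have $\kappa=2$, and we use the star $K_{1,2q}$ instead. It is covered by $q$ isometric paths, whereas a cover with a common root needs at least $2q-1$.\qed

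\section{Conclusion}\label{sec:conc}

We have determined the largest isometric path complexity of $\delta$-hyperbolic graphs for every $\delta$, of ($t$-theta, $t$-prism, $t$-pyramid)-free graphs for every $t$, of outerstring graphs, and of $K_{2,3}$-induced-minor-free graphs. On each class, the strong version of the parameter has the same maximum. It would be interesting to know the exact values for subclasses such as circle graphs and universally signable graphs.

Theorem~\ref{thm:lower}(b) concerns only covers with a common root, and is not a hardness result. Can another polynomial-time algorithm approximate \textsc{Isometric Path Cover} within a factor smaller than $10$ on (theta, prism, pyramid)-free graphs, or smaller than $16$ on outerstring graphs?

\end{document}
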